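\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Degree thresholds and optimal bounds for partitions into monochromatic tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $1\le d<k$, we determine the minimum $d$-degree threshold above which every $r$-edge-coloured $k$-uniform hypergraph has a vertex partition into boundedly many monochromatic tight cycles. It coincides with the threshold for perfect fractional matchings. We also determine how many cycles are needed: for every fixed relative degree between the threshold and $1$, the answer is $\Theta(r^{k-d+1})$. For example, minimum codegree $(1/k+\e)n$ guarantees a partition into $O(r^2)$ monochromatic tight cycles, and neither $1/k$ nor $r^2$ can be improved. The upper bound comes from a general theorem about hypergraphs that keep a perfect fractional matching under small perturbations.
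\end{abstract}

\section{Introduction and main results}

The study of monochromatic cycle partitions goes back to Lehel, who conjectured that a red cycle and a blue cycle suffice to partition the vertices of any red--blue complete graph, if degenerate cycles are allowed. This was proved by Bessy and Thomass\'e~\cite{BT}. Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP} discovered that for $r$ colours the number of cycles can still be bounded independently of the order of the graph. For large complete graphs, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} obtained the bound $O(r\log r)$, and Li and Wang~\cite{LW} recently showed that the true order is superlinear in $r$.

The phenomenon is not confined to complete graphs. Kor\'andi, Lang, Letzter and Pokrovskiy~\cite{KLLP} proved that every large $r$-coloured graph of minimum degree at least $n/2+1200r\log n$ has a partition into $O(r^2)$ monochromatic cycles. They also showed that the degree condition is essentially necessary, and that order $r^2$ cycles may be required even at minimum degree $(1-\e)n$. Di Braccio and Patel~\cite{DP} studied the transition between this range and the complete graph.

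Much less is known for $k$-uniform hypergraphs, or \emph{$k$-graphs}. A \emph{tight cycle} is a cyclic sequence of more than $k$ distinct vertices in which every $k$ consecutive vertices make up an edge. As usual, a single vertex also counts as a tight cycle. Answering a question of Gy\'arf\'as~\cite{Gy}, Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} proved that boundedly many monochromatic tight cycles partition every $r$-coloured complete $k$-graph, and more generally every $r$-coloured $k$-graph of bounded independence number. Their bound is of tower type. For large complete $k$-graphs, Bandyopadhyay and Lo~\cite{BL} reduced it to $O_k(r^{2^{k+4}})$. Both proofs rely on the fact that every large set of vertices spans many edges, which a degree condition does not guarantee. This leaves the following problem. Here $\delta_d(G)$ is the minimum, over all sets of $d$ vertices, of the number of edges containing the set.

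\begin{problem}\label{prob}
Let $c_{k,d}(r,\delta)$ be the least $c$ such that, for all large $n$, every $r$-coloured $k$-graph $G$ on $n$ vertices with $\delta_d(G)\ge\delta\binom{n-d}{k-d}$ has a vertex partition into at most $c$ monochromatic tight cycles. For which $\delta$ is $c_{k,d}(r,\delta)$ finite, and how does it then grow with $r$?
\end{problem}

We answer both questions for all $k$ and $d$. Given non-negative weights on the edges, the \emph{load} of a vertex is the total weight of the edges containing it. The weights form a \emph{fractional matching} if all loads are at most $1$, and a \emph{perfect} one if all loads equal $1$. Let $\tau_d(k)$ be the infimum of those $\delta$ for which $\delta_d(G)\ge\delta\binom{n-d}{k-d}$ forces a perfect fractional matching in every large $k$-graph $G$.

\begin{thm}\label{thm:degree}
Let $1\le d<k$ and $0<\delta<1$.
\begin{enumerate}[(i)]
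\item If $\delta<\tau_d(k)$, then $c_{k,d}(r,\delta)=\infty$ for every $r$.
\item If $\delta>\tau_d(k)$, then $c_{k,d}(r,\delta)=\Theta(r^{k-d+1})$, where the implicit constants depend only on $k$ and $\delta$.
\end{enumerate}
\end{thm}

The threshold is explicit. A reduction of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}, combined with the recent solution of Feige's conjecture, gives
\[\tau_d(k)=1-(1-1/k)^{k-d};\]
see~\cite{MS}. Our proofs do not use this formula. In particular, codegree $(1/k+\e)n$ yields a partition into $O(r^2)$ monochromatic tight cycles, although codegree about $n/2$ is needed to force a tight Hamilton cycle~\cite{RRS}. For complete $k$-graphs this also improves the bound of~\cite{BL}. The case $k=2$ of Theorem~\ref{thm:degree} is contained in~\cite{KLLP}, with a sharper error term in the degree. We do not consider the boundary case $\delta=\tau_d(k)$.

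The upper bound holds under a much weaker assumption than large minimum degree. Call a $k$-graph $G$ on $n$ vertices \emph{$\e$-robust} if $G-F-S$ has a perfect fractional matching whenever $F$ is a set of edges with maximum vertex degree at most $\e n^{k-1}$ and $S$ is a set of at most $\e n$ vertices.

\begin{thm}\label{thm:main}
For all $1\le d<k$ and $\e>0$ there is a constant $C$ such that the following holds for every $r$ and all $n\ge n_0(k,\e,r)$. If $G$ is an $\e$-robust $k$-graph on $n$ vertices with $\delta_d(G)\ge\e n^{k-d}$, then every $r$-colouring of its edges admits a vertex partition into at most $Cr^{k-d+1}$ monochromatic tight cycles.
\end{thm}

Robustness implies $\delta_1(G)\ge \e n^{k-1}$, so $O(r^k)$ cycles suffice for every robust $k$-graph. The next two propositions, proved in Section~\ref{sec:lower}, show in what sense Theorem~\ref{thm:main} is best possible.

\begin{prop}\label{prop:converse}
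Let $G$ be a $k$-graph on $n$ vertices with $\delta_1(G)\ge\e n^{k-1}$ and no perfect fractional matching. Then one can delete $\lfloor\e n\rfloor$ vertices so that every partition of the rest into tight cycles has at least $\lfloor\e n\rfloor/k$ parts.
\end{prop}

Thus, among $k$-graphs of minimum vertex degree $\Omega(n^{k-1})$ and up to the value of $\e$, the robust ones are exactly those in which a bounded partition survives all small deletions. This does not depend on the number of colours.

\begin{prop}\label{prop:lower}
For all $1\le d<k$ and $0<\e<1$ we have $c_{k,d}(r,1-\e)=\Omega(r^{k-d+1})$.
\end{prop}

These statements quickly give Theorem~\ref{thm:degree}, by a sampling argument of the kind used in~\cite{Lang}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
For (i), take arbitrarily large $k$-graphs without a perfect fractional matching whose relative minimum $d$-degree is at least $(\delta+\tau_d(k))/2$, and apply Proposition~\ref{prop:converse} with a small $\e$. The lower bound in (ii) is Proposition~\ref{prop:lower}.

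For the upper bound we check that a large $k$-graph $G$ of relative minimum $d$-degree at least $\delta$ is $\e$-robust. Choose $s$ large and then $\e$ small, and let $G'=G-F-S$ be as in the definition. Fix a vertex $v$ of $G'$ and let $Q$ be a random $s$-subset of $V(G')$ containing $v$. The probability that $Q$ contains an edge of $F$ is $O_s(\e)$. By the bounded differences inequality, the probability that $G[Q]$ has relative minimum $d$-degree below $(\delta+\tau_d(k))/2$ is at most $s^de^{-\Omega(s)}$. Hence the $s$-sets $Q$ for which $G'[Q]$ has a perfect fractional matching form an $s$-graph of relative minimum vertex degree at least $1-1/(2s)$.

Daykin and H\"aggkvist~\cite{DH} showed that relative minimum vertex degree $1-1/s$ forces a perfect matching in an $s$-graph whose order is divisible by $s$. Apply this after omitting $|V(G')| \bmod s$ vertices in every possible way, then average and rescale. We obtain a perfect fractional matching of our $s$-graph, and hence one of $G'$. Now Theorem~\ref{thm:main} applies.
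\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

The proof follows the absorption scheme of Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP}. In Section~\ref{sec:method} we reserve sets $A$ and $B$ such that $A\cup B$ can be partitioned into $O(r)$ monochromatic tight cycles even after losing a small part of $B$. We also show there that $O(r^2)$ cycles cover almost all other vertices. In Section~\ref{sec:abs} we cover the remaining vertices with the help of $B$. This is where the exponent $k-d+1$ arises.

The crowns used as absorbers in~\cite{BCFPS} are not $k$-partite, so our host need not contain a monochromatic one. We work instead with \emph{hubs}, which are small sets of vertices able to join any two members of a large family of $(k-1)$-tuples. They are constructed in Section~\ref{sec:paths}.

\subsection{Notation}

Throughout this section $k$, $d$ and $\e\le 1/k$ are fixed, and implicit constants depend only on them unless indicated otherwise. As colours may be left unused, we assume that $r$ is large in terms of $k$ and $\e$.

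We write $\mu$ for the uniform probability measure on a product $V_1\times\dots\times V_m$ of finite sets. An \emph{$i$-line} is obtained by fixing all coordinates except the $i$th. A subset $T$ of the product is \emph{$(a_1,\dots,a_m)$-full} if every $i$-line that meets $T$ contains at least $a_i|V_i|$ points of $T$, and \emph{$a$-full} if all the $a_i$ equal $a$. Fixing some coordinates gives a \emph{section} of $T$, which we measure in the product of the other coordinates. We need two simple facts.
\begin{enumerate}[(F1)]
\item A non-empty section of an $(a_1,\dots,a_m)$-full set has measure at least $\prod a_i$, the product being over the free coordinates. To see this, change these coordinates one at a time.
\item A set of measure greater than $ma$ has a non-empty $a$-full subset. Indeed, repeatedly emptying the lines with too few points removes measure at most $ma$.
\end{enumerate}
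The union of all $a$-full subsets of a set is again $a$-full, and we call it the \emph{$a$-core}.

Let $X$ and $W$ be disjoint sets, and suppose that each $x\in X$ has a \emph{link} $L(x)\subset W^{k-1}$, consisting of tuples with distinct entries. A \emph{chain} from $e_0$ to $e_t$ is a sequence $e_0,x_1,e_1,\dots,x_t,e_t$ with $t\ge1$, $x_j\in X$ and $e_j\in W^{k-1}$, in which no element of $X\cup W$ occurs twice and
\[\big(e_j(1),\dots,e_j(i),\,e_{j-1}(i+1),\dots,e_{j-1}(k-1)\big)\in L(x_j)\qquad(1\le j\le t,\ 0\le i\le k-1).\]
Its \emph{inner} vertices are those outside $e_0$ and $e_t$. A \emph{closed chain} is defined in the same way, except that $e_t=e_0$ and $t\ge2$.

In a coloured $k$-graph, $L_c(x)$ denotes the set of ordered $(k-1)$-tuples that form an edge of colour $c$ with $x$. If $L(x)\subset L_c(x)$ for all $x$, then a closed chain is a tight cycle of colour $c$.

\subsection{Finding short paths}\label{sec:paths}

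In this subsection $a>0$ is sufficiently small in terms of $k$, and $\lambda=\lambda(a)=\log^4(1/a)$.

\begin{definition}
Let the elements of $R$ have links in $W^{k-1}$, and let $D\subset W^{k-1}$. The pair $(R,D)$ is an \emph{$a$-hub} if the following holds for all disjoint $e,f\in D$ and every set $S$ with $|S\cap R|\le a|R|/\lambda$ and $|S\cap W|\le a|W|/\lambda$. There is a chain from $e$ to $f$ with at most $\lambda$ vertices whose inner vertices lie in $(R\cup W)\setminus S$. We call $R$ the \emph{reservoir} and $D$ the \emph{shadow} of the hub. The hub \emph{has colour $c$} if $L(x)\subset L_c(x)$ for all $x\in R$.
\end{definition}

For a subset $U$ of a product, let $U^{(i)}$ be the union of the $i$-lines meeting $U$. It will be important that the next lemma loses only a constant factor in each direction separately.

\begin{lemma}\label{lem:hub}
Suppose that $a|R|,a|W|\ge\lambda^2$ and $a_1,\dots,a_k\ge a$. Let $U=\{(x,e):x\in R,\ e\in L(x)\}$ be a non-empty subset of $R\times W^{k-1}$ with $\mu(U)\ge a_i\mu(U^{(i)})$ for every $i$. Then $U$ has a non-empty $(\frac{a_1}{4k},\dots,\frac{a_k}{4k})$-full subset $T$ such that $(R,D)$ is an $a$-hub, where $D$ is the projection of $T$ to $W^{k-1}$.
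\end{lemma}

We pass to an expanding subset, following Sudakov and Tomon~\cite{ST} (see also~\cite{Letzter,Tomon}), and then run a random walk on it.

\begin{proof}
\step{1 (Choose $T$)} Let $\gamma=1/(k\log_2(4k/a))$ and $\ell(A)=\sum_i a_i\mu(A^{(i)})$. Choose a non-empty $T\subset U$ minimising $\ell(T)/\mu(T)^{1-\gamma}$, and put $\kappa=\mu(T)/\ell(T)$. As $\ell(U)\le k\mu(U)$, we have $k\kappa\ge\mu(T)^\gamma$.

The set $T$ is $(\kappa a_1,\dots,\kappa a_k)$-full. Otherwise, emptying a line with too few points would leave a non-empty $T'$ with $\mu(T')>\kappa\ell(T')$, contrary to minimality. By (F1), $k\kappa\ge(\kappa a)^{k\gamma}=\frac12(4k\kappa)^{k\gamma}$. Since $k\gamma\le1$, this forces $\kappa\ge1/(4k)$.

\step{2 (Expansion)} For the rest of the proof, a line means a non-empty intersection of a line with $T$. For $A\subset T$ let $N(A)$ be the union of the lines meeting $A$, and let $\bar A=T\setminus N(A)$. No line meets both $A$ and $\bar A$, so $\ell(A)+\ell(\bar A)\le\ell(T)$. Minimality gives $|A|^{1-\gamma}+|\bar A|^{1-\gamma}\le|T|^{1-\gamma}$, and hence $|N(A)|/|T|\ge(|A|/|T|)^{1-\gamma}$. In particular,
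\begin{equation}\label{eq:exp}
|N(A)|\ge2^\gamma|A|\qquad\text{whenever }|A|\le|T|/2.
\end{equation}

Fix $A$ with $|A|\le |T|/2$ and put $b=\sum_L|L\cap A||L\setminus A|/|L|$, summing over all lines. As long as some line $L$ contains at least one and at most $|L|/(4k)$ remaining points of $A$, delete these points. Let $Y$ be the set of deleted points. Lines with $|L\cap A|\le|L|/2$ account for at most $2b$ deletions. Any other line $L$ that is emptied accounts for at most $|L|/(4k)\le|L\cap Y|/(2k)$ deletions, and these numbers sum to at most $|Y|/2$. So $|Y|\le4b$.

Every line meeting $A\setminus Y$ satisfies $|L\cap A|\ge|L|/(4k)$, whence $|N(A\setminus Y)|\le|A|+4kb$. By~\eqref{eq:exp} we get $|A|+4kb\ge2^\gamma(|A|-4b)$, that is, $b=\Omega(\gamma|A|)$.

\step{3 (Mixing)} Give $T$ the uniform probability measure, and let $P_i$ be the orthogonal projection of $L^2(T)$ that averages along $i$-lines. By Step~2, the reversible Markov chain $\frac1k\sum_iP_i$ has conductance $\Omega(\gamma)$. The spectral gap is at least half the square of the conductance~\cite{SJ}, so $\sum_i\|g-P_ig\|^2=\Omega(\gamma^2)\|g\|^2$ for every $g$ of mean zero. Put $g_0=g$ and $g_i=P_ig_{i-1}$. Since $g_i$ lies in the range of $P_i$,
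\[\|g-P_ig\|^2\le\|g-g_i\|^2\le k\sum_{j=1}^k\|g_{j-1}-g_j\|^2=k\big(\|g\|^2-\|g_k\|^2\big).\]
Thus $P=P_k\cdots P_1$ has norm $1-\Omega(\gamma^2)$ on functions of mean zero.

A \emph{round} of our random walk resamples the coordinates $1,\dots,k$ in this order, each uniformly along the current line. Let $p_t(z,z')$ be the probability of moving from $z$ to $z'$ in $t$ rounds. The functions $g=|T|p_1(z,\cdot)$ and $h=|T|p_1(\cdot,z')$ have mean $1$, and by fullness they are bounded by $(4k/a)^k$. Moreover $|T|p_t(z,z')=\langle P^{t-2}g,h\rangle$. So there is $t=O(\log^3(1/a))$ such that
\begin{equation}\label{eq:mix}
1/2\le|T|p_{t'}(z,z')\le2\qquad\text{for all }z,z'\in T\text{ and }t'\ge t.
\end{equation}

\step{4 (Join $e$ to $f$)} Let $e,f,S$ be as in the definition of a hub. By fullness there are points $z=(x,e)$ and $z'=(x',f)$ of $T$ with $x'\notin S$. Let $z_j=(x_j,e_j)$, for $0\le j\le3t$, be the position after $j$ rounds of the walk from $z$, conditioned on $z_{3t}=z'$. Then $e_0,x_1,e_1,\dots,x_{3t},e_{3t}$ is the required chain, unless some coordinate of one of $z_1,\dots,z_{3t-1}$ lies in $S$ or equals another coordinate of one of $z_0,\dots,z_{3t}$.

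Each of these bad events involves at most two of the $z_j$. So one of the open intervals $(0,t)$, $(t,2t)$, $(2t,3t)$ contains neither index. Sum over the points with indices in this interval. By~\eqref{eq:mix}, the law of the other points is at most $4$ times the law of two independent unconditioned walks, one running forwards from $z$ and one running backwards from $z'$. In those walks, given all earlier choices, a newly sampled coordinate lies in $S$ with probability at most $4k/\lambda$, and takes any given value with probability at most $4k/\lambda^2$. The total probability of the bad events is therefore $O(t/\lambda+t^2/\lambda^2)$, which is less than $1$ for small $a$.
\end{proof}

Next we cover any small set of vertices with dense links by few chains.

\begin{lemma}\label{lem:chains}
If $|Y|\le\theta|W|/(8k^2)$ and $\mu(L(y))\ge\theta$ for all $y\in Y$, then $Y$ can be covered by at most $(4k/\theta)^{k-1}$ disjoint chains.
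\end{lemma}

\begin{proof}
We build the chains greedily. They use at most $2k|Y|$ vertices of $W$, so the tuples meeting a used vertex always have measure at most $\theta/4$. For an unused $y\in Y$, let $K(y)$ be the $\frac\theta{2k}$-core of the set of tuples in $L(y)$ that avoid all used vertices. It is non-empty by (F2), and it can only shrink as we proceed.

Start a chain with any unused $y_1$ and any $e_0\in K(y_1)$. Suppose that we have just chosen $y_j$ and $e_{j-1}\in K(y_j)$. Let $N$ be the set of tuples obtained by replacing the entries of $e_{j-1}$, in order, by vertices outside $e_{j-1}$, while staying inside $K(y_j)$. Each replacement can be made in at least $\theta|W|/(2k)-k\ge\theta|W|/(4k)$ ways, so $\mu(N)\ge(\theta/4k)^{k-1}$.

Now mark $y_j$ and $e_{j-1}$ as used. If $K(y)\cap N\ne\emptyset$ for some unused $y$, choose $e_j$ in this intersection and put $y_{j+1}=y$. Otherwise end the chain with any $e_j\in N$, and mark $e_j$ as used. In the second case $N$ is disjoint from all remaining cores, and hence from all later sets $N$. So this case occurs at most $(4k/\theta)^{k-1}$ times.
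\end{proof}

The two lemmas will be used together in the following form.

\begin{lemma}\label{lem:route}
Let $(R,D)$ be an $a$-hub, let $\theta\le a$, and let $S\subset W$. Let $Y$ be disjoint from $R\cup W$, with $L(y)\subset D$ and $\mu(L(y))\ge\theta$ for all $y\in Y$. Suppose that
\[|R|\ge\theta^{-k-1}\qquad\text{and}\qquad|R|+|S|+|Y|\le\theta^2|W|.\]
Let $g_1,g_2,g_3,g_4\in D$ be pairwise disjoint, except that we allow $g_2=g_3$ and $g_4=g_1$. Then there are chains from $g_1$ to $g_2$ and from $g_3$ to $g_4$ that together cover $Y$, and whose inner vertices are distinct, lie in $Y\cup R\cup(W\setminus S)$ and avoid all the $g_i$.
\end{lemma}

\begin{proof}
Remove from each $L(y)$ the tuples meeting $S$ or some $g_i$. This leaves measure at least $\theta/2$. By Lemma~\ref{lem:chains}, at most $(8k/\theta)^{k-1}$ disjoint chains cover $Y$, and their ends lie in $D$. Use the hub to string them together into one chain from $g_1$ to $g_2$, and then to join $g_3$ to $g_4$. Each time we have to avoid at most $\lambda((8k/\theta)^{k-1}+2)\le a|R|/\lambda$ vertices of $R$ and $O(\theta^2|W|)\le a|W|/\lambda$ vertices of $W$, which the hub permits.
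\end{proof}

\subsection{Absorption Method}\label{sec:method}

We first cover almost all vertices of a robust $k$-graph. The following statement is due to Bondy and Simonovits~\cite{BS} for $k=2$, and to Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM} for $k\ge3$.

\begin{thm}\label{thm:long}
There is $c_k>0$ such that, for every $\alpha>0$ and all sufficiently large $m$, every $k$-graph with $m$ vertices and at least $\alpha m^k$ edges contains a tight cycle on $k\ell$ vertices for each integer $2\le\ell\le c_k\alpha m$.
\end{thm}

Note that in a $k$-partite $k$-graph such a cycle has exactly $\ell$ vertices in each part.

\begin{lemma}\label{lem:flat}
Let $K,\eta>0$ and let $m$ be large in terms of $K,\eta,r$. Suppose that an $r$-coloured $k$-graph on $m$ vertices has a fractional matching of total weight at least $(1-\eta)m/k$ in which all weights are at most $K/m^{k-1}$. Then $O_{K,\eta}(r)$ disjoint monochromatic tight cycles cover all but $2\eta m$ vertices.
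\end{lemma}

\begin{proof}
Choose $\zeta\ll\xi\ll\eta,1/K,1/k$ and apply the weak regularity lemma~\cite{Chung}, ignoring the colours. It partitions the vertices into $t$ clusters of almost equal size, where $1/\zeta\le t=O_\zeta(1)$, so that all but $\zeta t^k$ of the $k$-sets of clusters are regular. Regular means that passing to subsets of relative size at least $\zeta$ changes the $k$-partite density by at most $\zeta$. Call a $k$-set of clusters \emph{good} if it is regular and has density at least $\xi$. At most $2\xi m^k$ edges are not transversal to a good $k$-set, and their total weight is at most $2K\xi m$.

Consider the good $k$-sets in turn. If the edges transversal to the current one have weight $\omega$, we remove monochromatic tight cycles of such edges until they cover between $(1-\zeta)\omega-2$ and $(1-\zeta)\omega$ vertices in each of its clusters. Every cluster keeps at least a $\zeta$-fraction of its vertices throughout. So there are always $\Omega_{K,\eta}(m^k/r)$ available edges of one colour, and by Theorem~\ref{thm:long} we need only $O_{K,\eta}(r)$ cycles for each good $k$-set. Altogether we cover at least $(1-\zeta)(1-\eta-2kK\xi)m-2kt^k\ge(1-2\eta)m$ vertices.
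\end{proof}

Robustness lets us iterate this at a cost only logarithmic in the error.

\begin{lemma}\label{lem:almost}
Let $0<\beta<1/2$ and let $n$ be large in terms of $\beta$ and $r$. In every $r$-coloured $\e$-robust $k$-graph $G$ on $n$ vertices, $O(r\log(1/\beta))$ disjoint monochromatic tight cycles cover all but $\beta n$ vertices.
\end{lemma}

\begin{proof}
Let $V=V(G)$ and $h=\lfloor\e n^{k-1}\rfloor$, and call an edge weighting \emph{flat} if its values lie in $[0,2/h]$. For $|S|\le\e n$, choose $h$ perfect fractional matchings of $G-S$ one after another, each avoiding the edges on which the earlier ones sum to at least $1$. Robustness allows this, since those edges have maximum degree at most $h$. The average is a flat perfect fractional matching of $G-S$. By convexity, for every $b\colon V\to[0,1]$ with $\sum_vb(v)\le\lfloor\e n\rfloor$, some flat weighting has loads $1-b$.

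For $x\in V$ put $b_x(v)=\deg(\{x,v\})/\deg(x)$ if $v\ne x$, and $b_x(x)=0$. Then $b_x\le1/(\e n)$ and $\sum_vb_x(v)=k-1$. So there is a flat weighting $w_x$ with loads $1-\e^2nb_x$. Let $w_0$ be a flat perfect fractional matching of $G$.

Let $I=\lceil\log_2(1/\beta)\rceil+2$. Form disjoint sets $V_1,\dots,V_I$ by placing each vertex independently in $V_i$ with probability $p_i=2^{-i}$. For $X\subset V\setminus V_i$ with $|X|\le\e^2p_in$, give the edges inside $V_i$ the weights
\[p_i^{1-k}\bigg(\Big(1-\frac{|X|}{\e^2p_in}\Big)w_0+\frac1{\e^2p_in}\sum_{x\in X}w_x\bigg).\]
Give weight $p_i^{1-k}/\deg(x)$ to each edge consisting of some $x\in X$ and $k-1$ vertices of $V_i$.

By the bounded differences inequality, the following hold with high probability for all $i$, all $x\in V\setminus V_i$ and all $v\in V_i$. The load of $v$ under $p_i^{1-k}w_x$, restricted to $V_i$, is $1-\e^2nb_x(v)+o(1)$, and under $p_i^{1-k}w_0$ it is $1+o(1)$. The weights at $x$ give load $1+o(1)$ to $x$ and load $b_x(v)/p_i+o(1/n)$ to $v$. Fix such an outcome. Then, for every choice of $X$, all loads in $G[V_i\cup X]$ are $1+o(1)$.

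After a slight rescaling, Lemma~\ref{lem:flat} applies to $G[V_i\cup X]$ with $K=O(1)$ and $\eta=\e^2/8$. So $O(r)$ cycles cover all but $\e^2p_{i+1}n$ vertices of $V_i\cup X$. Do this for $i=1,\dots,I$, each time taking $X$ to be the set left over from the previous step. At most $3\cdot2^{-I}n\le\beta n$ vertices remain.
\end{proof}

Our absorber is built on the following template of Montgomery~\cite{Mont}.

\begin{lemma}\label{lem:template}
For every large $m$ there is a bipartite graph of maximum degree at most $100$, with parts $Y$ and $Z_0\cup Z_1$ where $|Y|=3m$ and $|Z_0|=|Z_1|=2m$, that has a perfect matching between $Y$ and $Z_0\cup Z$ for every $m$-subset $Z$ of $Z_1$.
\end{lemma}

We call the elements of $Y$ \emph{slots}. Each will become a position in a tight cycle that can be filled by any of its neighbours.

\begin{lemma}\label{lem:absorber}
Let $G$ be an $r$-coloured $k$-graph as in Theorem~\ref{thm:main}. There are $\gamma=e^{-O(r)}$ and disjoint vertex sets $A,B$, with $|A\cup B|\le\e n/2$ and $|B|\ge r^{-O(1)}n$, such that
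\begin{enumerate}[(i)]
\item every $d$-set of vertices of $G$ forms an edge with at least an $\e/2$-fraction of the tuples in $B^{k-d}$;
\item for every $B'\subset B$ with $|B'|\le\gamma n$, the set $(A\cup B)\setminus B'$ has a partition into $O(r)$ monochromatic tight cycles.
\end{enumerate}
\end{lemma}

The proof uses dependent random choice as in~\cite{CFS}, and index vectors as in~\cite{KM}.

\begin{proof}
Let $V=V(G)$, $a=r^{-2}$, $\rho=r^{-k-3}$ and $\theta=\rho^{200}$.

\step{1 (Find hubs)} We construct hubs one at a time. The \emph{residual} link of $x$ in colour $c$ is $L_c(x)\subset V^{k-1}$ with all shadows of colour $c$ found so far removed. Suppose that, for some $c$, there is a set $R$ of $\theta^{-k-1}$ vertices outside the earlier reservoirs whose residual links in colour $c$ have measure at least $2a$. Apply Lemma~\ref{lem:hub} to these links, restricted to $W=V\setminus R$, with all $a_i=a$. We get a new $a$-hub of colour $c$.

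Shadows of the same colour are disjoint and have measure $\Omega(a^{k-1})$ by (F1). So the process stops with at most $r^{2k}$ hubs. At that point, for all but $O_r(1)$ vertices $x$, the tuples that lie in $L_c(x)$ and in a shadow of colour $c$, for some $c$, have measure at least $\e-2ar\ge\e/2$.

\step{2 (Divide into classes)} Choose $s=O(1)$ with $(1-\e/2)^s\le\e/(40k)$, and pick $e_1,\dots,e_s\in V^{k-1}$ independently and uniformly at random. Whenever $e_i$ lies in the shadow of a hub of colour $c$, associate the set $N_c(e_i)=\{x:e_i\in L_c(x)\}$ with this hub. There are at most $sr$ such sets. With probability at least $3/4$ they cover all but $\e n/(8k)$ vertices.

Call $(v_1,\dots,v_{100})\in V^{100}$ \emph{bad} for a hub $(R,D)$ of colour $c$ if $\mu(D\cap\bigcap_jL_c(v_j))<\theta$. For a bad tuple, the probability that $e_i\in D$ and all $v_j$ lie in $N_c(e_i)$ is less than $\theta$. So with probability at least $1/2$, none of our sets contains more than $2sr^{2k}\theta n^{100}$ tuples that are bad for its hub.

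Fix an outcome with both properties. Make the sets disjoint by passing to subsets, and discard those smaller than $\e n/(8ksr)$. We obtain disjoint \emph{classes} $V_1,\dots,V_q$ with $q=O(r)$ and $|V_j|=\Omega(n/r)$. Their union $V^*$ misses at most $\e n/(4k)$ vertices. Each class has a hub, and the proportion of $V_j^{100}$ that is bad for it is $O(r^{2k+100}\theta)<\rho^{100}$.

\step{3 (Choose a basis)} The \emph{type} of an edge inside $V^*$ is the vector in $\mathbb Z^q$ that counts its vertices in each class. A type is \emph{heavy} if at least $r^{-k-2}n^k$ edges have it. There are $O(n^k/r^2)$ edges of the other types, so only $O(n/r^2)$ vertices lie in more than $\e n^{k-1}$ of them. Delete these vertices, the vertices outside $V^*$, and all remaining edges whose type is not heavy. No class disappears.

By robustness, the resulting $k$-graph has a perfect fractional matching, and it still has one after we delete one more vertex from any $V_j$. Subtracting the two shows that the $j$th unit vector is a linear combination of heavy types. So some heavy types $\mathbf y_1,\dots,\mathbf y_q$ form a basis of $\mathbb R^q$. By Cramer's rule and Hadamard's inequality, every unit vector has coefficients of absolute value at most $k^q$ in this basis.

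\step{4 (Embed the templates)} For each $j$ take a template with parameter $m_j=\lfloor\theta^3|V_j|\rfloor$, and fix half of its set $Z_1$. We embed $Z_0\cup Z_1$ into $V_j$ one vertex at a time. Let $B_j$ be the image of the fixed half, and let $B=\bigcup_jB_j$.

A tuple in $V_j^i$, where $0\le i\le 100$, is \emph{safe} if less than a $\rho^{100-i}$-fraction of its extensions to $V_j^{100}$ are bad. The empty tuple is safe. If $i<100$, then less than a $\rho$-fraction of $V_j$ extends a given safe tuple to an unsafe one. We maintain that the embedded neighbours of each slot form a safe tuple, and we avoid earlier images and all reservoirs. At each step this forbids at most a $101\rho$-fraction of $V_j$. We propose a uniformly random vertex of $V_j$, accept it if it is allowed, and otherwise take any allowed vertex.

With high probability, at most $102\rho|B|$ of the proposals for $B$ are rejected. The proposals are independent. So, by the bounded differences inequality, the following holds with high probability for any polynomially many given sets $E\subset(V^*)^i$ with $i\le k$: the density of $E$ in $B^i$ is within $103k\rho$ of its density in $(V^*)^i$. Every $d$-set forms an edge with at least a $3\e/4$-fraction of $(V^*)^{k-d}$. We can therefore fix an outcome in which (i) holds and $B$ spans at least $r^{-k-2}|B|^k/2$ edges of each type $\mathbf y_i$.

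Consider a slot $y$ of a class whose hub $(R,D)$ has colour $c$. Give it the link $D\cap\bigcap_vL_c(v)$, where $v$ runs over the images of its neighbours. These images form a safe tuple, so the link has measure at least $\theta$. For each hub of a class in turn, apply Lemma~\ref{lem:route} to all the slots belonging to this hub. We take unused tuples $g_1=g_4$ and $g_2=g_3$, and we avoid the template images, the other reservoirs and the earlier chains. Only $O(\theta^3n)$ vertices and slots are involved, so the hypotheses hold. We obtain at most $q$ disjoint closed chains containing all slots. They become monochromatic tight cycles whenever the slots are filled by distinct neighbours.

Put $N=\lfloor\rho^2|B|\rfloor$ and $\mathbf t=N(\mathbf y_1+\dots+\mathbf y_q)$, so that $t_j\le kqN\le m_j$. Let $A$ consist of the vertices of $G$ on these closed chains, together with, for each $j$, the image of $Z_0$ and $t_j$ vertices from the image of $Z_1$ outside $B_j$. Lemma~\ref{lem:template} gives the following.
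\begin{itemize}
\item[$(*)$] If exactly $t_j$ vertices are removed from each $B_j$, then the rest of $A\cup B$ has a partition into at most $q$ monochromatic tight cycles.
\end{itemize}

\step{5 (Balance the classes)} Let $\gamma=\rho^2\theta^3/(8k^q)$, so that $\gamma n\le N/(2k^q)$. Given $B'$ as in (ii), let $\mathbf u=(|B'\cap B_j|)_j$ and write $\mathbf t-\mathbf u=\sum_i\ell_i\mathbf y_i$. By Step~3, $|\ell_i-N|\le N/2$.

For $i=1,\dots,q$ in turn, we find a monochromatic tight cycle in the unused part of $B\setminus B'$ whose numbers of vertices in the classes are given by $\lfloor\ell_i\rfloor\mathbf y_i$. At most $kqN$ vertices of $B$ are ever unavailable, so some colour has $\Omega(\rho|B|^k)$ available edges of type $\mathbf y_i$. Split each $B_j$ with $(\mathbf y_i)_j>0$ randomly into $(\mathbf y_i)_j$ parts. In expectation at least a $k^{-k}$-fraction of these edges are transversal to the resulting $k$ parts. For a suitable split, Theorem~\ref{thm:long} applied to the transversal edges gives the cycle.

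The vector $\mathbf t-\mathbf u-\sum_i\lfloor\ell_i\rfloor\mathbf y_i$ has non-negative integer entries with sum at most $kq$. Take the corresponding numbers of single vertices from the sets $B_j$, and apply $(*)$.
\end{proof}

\subsection{Absorption Lemma}\label{sec:abs}

The next lemma plays the role of the absorption lemma of~\cite{BCFPS}. It uses only a degree condition, and gives the optimal power of $r$.

\begin{lemma}\label{lem:key}
Let $X$ and $B$ be disjoint vertex sets in an $r$-coloured $k$-graph, with $|X|\le r^{-10k(k+5)}|B|$. Suppose that every $d$-set consisting of one vertex of $X$ and $d-1$ vertices of $B$ forms an edge with at least an $\e$-fraction of the tuples in $B^{k-d}$. Then $X$ can be covered by $O(r^{k-d+1})$ disjoint monochromatic tight cycles in $X\cup B$ that use at most $(k-1)|X|$ vertices of $B$.
\end{lemma}

We shall construct an unbounded number of hubs and keep only those whose shadows contain an extension of one of a few random $(d-1)$-tuples. Over such a tuple there is room for only $O(r^{k-d})$ nearly disjoint shadows of each colour, and hubs with overlapping shadows can share a cycle. We merge them by passing along a path forwards and then backwards, as is done with blocks in~\cite{BCFPS}.

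\begin{proof}
We may assume that $X\ne\emptyset$. All links are taken in $B^{k-1}=B^{d-1}\times B^{k-d}$. For $E\subset B^{k-1}$ and $u\in B^{d-1}$, let $E[u]\subset B^{k-d}$ be the section of $E$ at $u$. (If $d=1$, then $u$ is the empty tuple.) Put $\delta=\e/(2r)$ and, for $j\ge2$,
\[\eta_j=r^{-j},\qquad\theta_j=\eta_j^{5k}.\]

\step{1 (Find hubs at every level)} We go through the levels $j=2,3,\dots$, setting aside a subset $Q_j$ of $X$ at level $j$, until nothing is left. At level $j$, let $L'_c(x)$ be $L_c(x)$ minus the shadows of colour $c$ found so far \emph{at this level}. Call a vertex $x$ that has not been set aside \emph{$c$-active} if $\mu(L'_c(x)[u])\ge\delta$ for at least an $\eta_j$-fraction of all $u\in B^{d-1}$.

Suppose that, for some $c$, there is a set $R$ of $\theta_j^{-k-1}$ vertices that are $c$-active. For $x\in R$, let $L(x)$ be the part of $L'_c(x)$ lying in sections of measure at least $\delta$. The set $U$ in Lemma~\ref{lem:hub} then satisfies $\mu(U)\ge\eta_j\delta\ge\eta_j^2$. It also satisfies $\mu(U)\ge\delta\mu(U^{(i)})$ for $i>d$, since moving along such a line changes neither $x$ nor $u$. The lemma gives an $\eta_j^2$-hub $(R,D)$ of colour $c$, and by (F1),
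\begin{equation}\label{eq:section}
\mu(D)\ge(\eta_j^2/4k)^{k-1},\qquad \mu(D[u])\ge(\delta/4k)^{k-d}\quad\text{whenever }D[u]\ne\emptyset.
\end{equation}
Set $R$ aside and repeat. When no further hub can be formed in this way, set aside all active vertices, and one more vertex if any is left. This ends level $j$.

Shadows of the same level and colour are disjoint. Hence there are at most $\eta_j^{-2k}$ hubs of level at most $j$, and $|Q_j|\le(\eta_j^{-2k}+r)\theta_j^{-k-1}+1\le\theta_j^{-k-2}$.

\step{2 (Select hubs)} Say that a hub $(R,D)$ of level $j$ and colour $c$ \emph{accepts} $x$ if $\mu(L_c(x)\cap D)\ge\theta_j$. Call two hubs \emph{adjacent} if they have the same colour and their shadows intersect in measure at least $\theta_j$, where $j$ is the larger of their levels.

Let $s=20k(k+6)$. Choose $u_1,\dots,u_s$ independently and uniformly among the tuples in $B^{d-1}$ with distinct entries; these make up at least half of $B^{d-1}$. A hub $(R,D)$ is \emph{selected} if $D[u_i]\ne\emptyset$ for some $i$. A vertex is \emph{served at level $j$} if a selected hub of level $j$ accepts it.

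Fix $j$ and $x\in\bigcup_{i>j}Q_i$. At the end of level $j$ the vertex $x$ was not active. So $\sum_c\mu(L'_c(x)[u])<\e/2$ for all but an $r\eta_j$-fraction of the $u$. Next consider the sets $L_c(x)\cap D$ for the hubs of level $j$ that do not accept $x$, where $c$ is the colour of the hub. Their total measure is at most $\eta_j^{3k}$. So their sections at $u$ have total measure less than $\e/2$ for all but an $\eta_j$-fraction of the $u$. If $u$ has distinct entries and is not exceptional in either sense, the degree assumption gives a hub $(R,D)$ of level $j$ that accepts $x$ and has $D[u]\neq\emptyset$. Therefore
\[\mathbb P(x\text{ is not served at level }j)\le(4r\eta_j)^s\le\theta_{j+1}^{k+6}.\]

Also, the sum of $\mu(D\cap D')$ over all non-adjacent pairs of hubs of equal colour is at most $\sum_j\eta_j^{-4k}\theta_j=O(r^{-2k})$. By Markov's inequality and a union bound, we can fix $u_1,\dots,u_s$ so that the following hold.
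\begin{enumerate}[(a)]
\item For every $j\ge2$, all vertices of $Q_{j+1}$ are served at level $j$.
\item For every $j\ge2$, at most $\theta_{j+1}^{k+5}|X|$ vertices of $\bigcup_{i>j}Q_i$ are not served at level $j$.
\item For every $i$, the sum of $\mu(D[u_i]\cap D'[u_i])$ over all non-adjacent pairs of hubs of equal colour is at most $1$.
\end{enumerate}

Assign each $x\in X\setminus Q_2$ to a selected hub of least possible level that accepts it. By (a), the vertices of $Q_i$ are assigned to levels below $i$. At most $\theta_j^{k+5}|B|$ vertices are assigned to level $j$; this follows from (b) if $j\ge3$, and from the bound on $|X|$ if $j=2$.

If $X=Q_2$, go to Step~5. Otherwise let $J$ be the highest level to which a vertex is assigned, and discard the hubs of higher level. Then $|B|\ge\theta_J^{-k-5}$, and so $\sum_{i\le J}|Q_i|\le2\theta_J^3|B|$. It follows that, for $2\le j\le J$,
\begin{equation}\label{eq:demand}
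\begin{gathered}
\text{the vertices that are assigned to, or lie in the reservoir of,}\\
\text{a hub of level at least $j$ number at most $4\theta_j^3|B|$.}
\end{gathered}
\end{equation}

\step{3 (Cover the hubs by paths)} Consider pairwise non-adjacent hubs of one colour whose shadows have non-empty sections at one tuple $u_i$. By (c) and Bonferroni's inequality, the measures of these sections sum to at most $2$. So by~\eqref{eq:section} there are at most $2(4k/\delta)^{k-d}$ such hubs. The adjacency graph on the selected hubs therefore has independence number at most
\[2sr(4k/\delta)^{k-d}=O(r^{k-d+1}).\]
By P\'osa's theorem~\cite{Posa}, the vertices of a graph with independence number $\alpha$ can be partitioned into at most $\alpha$ paths. Fix such a partition of the selected hubs.

\step{4 (Turn each path into a cycle)} Let $(R_1,D_1),\dots,(R_t,D_t)$ be one of these paths. We will choose \emph{gates} $g_0=g_0'\in D_1$ and $g_t=g_t'\in D_t$, as well as $g_i,g_i'\in D_i\cap D_{i+1}$ for $0<i<t$, all otherwise disjoint. The $i$th hub will provide chains from $g_{i-1}$ to $g_i$ and from $g_i'$ to $g_{i-1}'$. Together these chains form a closed chain, and thus a monochromatic tight cycle.

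We treat the hubs of all paths together, in order of decreasing level. Suppose that the current hub $(R,D)$ has level $j$ and colour $c$. By~\eqref{eq:demand}, the set $S$ of vertices of $B$ used so far has size $O(\theta_j^3|B|)$. A gate of this hub that is not yet chosen is either its own or shared with a hub of level at most $j$. It thus has to be taken from a set of measure at least $\theta_j$, so we can choose it disjoint from $S$ and from the other gates.

No vertex of $R$ has been used yet, because the vertices of $R\subset Q_j$ are assigned only to lower levels. Let $Y$ be the set of vertices assigned to this hub and not yet covered, with links $L_c(y)\cap D$. It is disjoint from $Q_j$. By~\eqref{eq:demand}, Lemma~\ref{lem:route} applies with $\theta=\theta_j$ and gives the two chains, which cover $Y$. When all hubs have been treated, $O(r^{k-d+1})$ disjoint cycles cover $X\setminus Q_2$.

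\step{5 (The last vertices)} The set $R$ of uncovered vertices of $X$ now has size at most $|Q_2|=r^{O(1)}$. Suppose that $|R|>r^2$, and put $a=\e/(4r)$ and $\lambda=\lambda(a)$. The tuples in $B^{k-1}$ that form an edge with a given $x\in R$ have measure at least $\e/2$. So Lemma~\ref{lem:hub}, applied to the most frequent colour, gives an $a$-hub $(R,D)$ with $\mu(D)\ge(a/4k)^{k-1}$.

Only $O(|X|)$ vertices of $B$ are ever used. We can therefore start at an unused tuple of $D$, and repeatedly join the end of our chain to another unused tuple of $D$. Stop as soon as the chain contains $a|R|/(2\lambda)$ vertices of $R$. It then contains at most $a|R|/(2\lambda)+\lambda\le a|R|/\lambda$ of them, so we can close it.

The resulting cycle covers an $\Omega(1/(r\log^4r))$-fraction of $R$. After $O(r\log^5r)$ repetitions at most $r^2$ vertices are left, and we take these as single-vertex cycles. As $k-d+1\ge2$, we have used $O(r^{k-d+1})$ cycles in all. Every cycle other than a single vertex is a closed chain, and has $k-1$ vertices in $B$ for each of its vertices in $X$.
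\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $A$, $B$ and $\gamma$ from Lemma~\ref{lem:absorber}. The $k$-graph $G-(A\cup B)$ is $\e/2$-robust. Put
\[\beta=\min\big\{\gamma/k,\ r^{-10k(k+5)}|B|/n\big\}=e^{-O(r)}.\]
By Lemma~\ref{lem:almost}, there are $O(r^2)$ disjoint monochromatic tight cycles in $G-(A\cup B)$ that leave a set $X$ of at most $\beta n$ of its vertices uncovered. By Lemma~\ref{lem:absorber}(i), we may apply Lemma~\ref{lem:key} with $\e/2$ in place of $\e$. It covers $X$ by $O(r^{k-d+1})$ further cycles, using a set $B'\subset B$ of at most $\gamma n$ vertices. Finally, Lemma~\ref{lem:absorber}(ii) partitions $(A\cup B)\setminus B'$ into $O(r)$ cycles. \qed

\section{The lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
By Farkas' lemma there is $y\colon V(G)\to\mathbb R$ that has positive total sum, but non-positive sum on every edge. Scale it so that its maximum is $y(x)=1$. Every edge through $x$ contains a vertex $v$ with $y(v)\le-1/k$. As two vertices lie in at most $n^{k-2}$ common edges, there are at least $\e n$ such vertices $v$. Delete $\lfloor\e n\rfloor$ of them. The sum of $y$ over the remaining vertices is at least $\lfloor\e n\rfloor/k$. A single vertex contributes at most $1$ to this sum, and any other tight cycle contributes at most $0$.
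\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume that $r$ is large. Put
\[m=\Big\lfloor\frac r{\log(4/\e)}\Big\rfloor\qquad\text{and}\qquad t=\Big\lfloor\frac{\e m^{k-d+1}}{4k^2\,k!}\Big\rfloor.\]
A \emph{label} is a pair $(c,M)$, where $c\in[r]$ and $M$ is a multiset of $k$ elements of $\mathbb Z_m$. Each vertex $v$ will carry a vector $\phi(v)\in\mathbb Z_m^r$.

For each set $F$ of at most $t$ labels, take $t+1$ \emph{$F$-vertices}. Choose their vector $\phi$ so that, for every $c$, the element $\phi_c$ occurs in at most a $k/m$-fraction of the labels of colour $c$ in $F$. This is possible by averaging. The number of these special vertices does not depend on $n$. Distribute the remaining vertices as evenly as possible among all vectors in $\mathbb Z_m^r$.

Let $e$ be a $k$-set such that $\sum_{v\in e}\phi_c(v)=0$ for some $c$. Give it the least such colour $c$, and the label consisting of $c$ and the multiset of the values $\phi_c(v)$ for $v\in e$. We make $e$ an edge unless, for some $F$, it contains an $F$-vertex and its label lies in $F$.

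Fix a $d$-set and extend it by $k-d$ random vertices. Up to an error $o(1)$, their vectors are independent and uniform. The probability that no coordinate sums to zero is $(1-1/m)^r\le\e/4$. If the $d$-set contains an $F$-vertex, then at most $kt/m$ labels in $F$ can arise, each with probability at most $k!\,m^{d-k}$. The extension therefore fails to be an edge with probability at most
\[\frac\e4+d\cdot\frac{kt}m\cdot\frac{k!}{m^{k-d}}+o(1)<\e.\]
So the relative minimum $d$-degree is at least $1-\e$ for large $n$.

Two edges of the same colour that share $k-1$ vertices have the same label, because their values sum to zero. Hence all edges of a monochromatic tight cycle have the same label. Given at most $t$ such cycles, let $F$ be the set of their labels. The $F$-vertices can be covered only by single-vertex cycles, and there are $t+1$ of them. Thus $c_{k,d}(r,1-\e)>t$.
\end{proof}

\end{document}
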